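\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\noi}{\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\sa}{{\mathscr A}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{\sc Example}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\title[Stabilization of Hermitian algebraic functions]{Stabilization of Hermitian algebraic functions.\\ A finiteness principle}
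\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

We determine which Hermitian algebraic functions become squared norms when multiplied by a large power of a given squared norm, and we find the least such power up to a constant factor. The functions may have arbitrary zeros. The proofs combine $L^2$ estimates for $\dbar$ with division in polynomial modules, carried out with bounds that depend on degrees but not on coefficients.

Let $F\to X$ be a holomorphic line bundle on a connected projective manifold. In the terminology of Varolin \cite{v}, a {\it Hermitian algebraic function} for $F$ is a function
\[
P(v,\bar w)=\sum C_{\alpha\bar\beta}\ip{s^\alpha}{v}\overline{\ip{s^\beta}{w}},\qquad v,w\in F^*,
\]
where $s^\alpha\in H^0(X,F)$ and $(C_{\alpha\bar\beta})$ is Hermitian. It can be written as
\[
P=\|f\|^2-\|g\|^2,
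\]
where the entries of $f$ and $g$ together are linearly independent. They form a {\it distinguished basis} of the {\it support space} $V_P\subset H^0(X,F)$. We call $P$ a {\it squared norm} if $g$ is absent, and {\it positive} if $P(v,\bar v)>0$ for $v\neq0$. The class $\sP_\ell$ consists of those $P$ for which every matrix $(P(v_i,\bar v_j))_{i,j=1}^\ell$ is positive semi-definite. These classes are closed under products, and their intersection $\sP_\infty$ is the class of squared norms \cite{dv}.

Fix a non-zero squared norm $R=\|h\|^2$ for a line bundle $E\to X$, and set
\[
m_\ell(P):=\inf\{m\ge0\ ;\ R^mP\in\sP_\ell\},\qquad m(P):=m_\infty(P).
\]
The basic case is $X=\p_n$ and $R=\|z\|^2$, with $P$ a bihomogeneous polynomial. Here Quillen \cite{q} and Catlin and D'Angelo \cite{cd1} proved that $m(P)<\infty$ when $P$ is positive. Catlin and D'Angelo \cite{cd2} then showed that, on any $X$, a positive $P$ satisfies $R^mP\in\sP_\infty$ for all large $m$ whenever $R$ is {\it SGCS}. This means that $R$ is positive, satisfies the strict Cauchy--Schwarz inequality for non-zero vectors in different fibers, and defines a metric of positive curvature; it need not be a squared norm. These theorems leave two questions. What happens when $P$ has zeros, and how large is $m(P)$?

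Varolin \cite{v} answered the first question when the denominator may depend on $P$: some non-zero squared norm multiplies $P$ into $\sP_\infty$ if and only if $\|g\|\le\lambda\|f\|$ for a constant $\lambda<1$ (see also \cite{d}). He pointed out that the denominator may be forced to have zeros.

\begin{ex}\label{dv-ex}
Let $P=(|z_1|^2+|z_2|^2)^4-7|z_1z_2|^4$ on $\p_2$, and $R=|z_0|^2+|z_1|^2+|z_2|^2$. Then $P$ is a quotient of squared norms and lies in $\sP_2$ \cite{dv,d}. But $m(P)=\infty$, because $|z_0^mz_1^2z_2^2|^2$ has coefficient $-1$ in $R^mP$.
\end{ex}

For $R=\|z\|^2$, the functions with $m(P)<\infty$ form the class $\Psi_\infty$ of Halfpap and Lebl \cite{hl}. As far as we know, it has been described only for diagonal $P$, where the problem is that of P\'olya's theorem with zeros; see Handelman \cite{ha} and Castle, Powers and Reznick \cite{cpr}. On the second question, To and Yeung \cite{ty} and Drouot and Zworski \cite{dz} bounded $m(P)$ by a constant times the ratio of the size of $P$ to its minimum on the sphere. Such a bound says nothing when $P$ has a zero. Even for positive $P$ it can be exponentially larger than $m(P)$ (Example \ref{log-ex}).

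Our main result reduces both questions to a test on a bounded number of points.

\begin{thm}\label{main}
Let $R$ be any non-zero squared norm on $X$. There are integers $\ell$ and $C$, depending only on $X$, $F$ and $R$, such that every Hermitian algebraic function $P$ for $F$ satisfies
\[
m_\ell(P)\le m(P)\le C\,(m_\ell(P)+1).
\]
That is, if $R^kP\in\sP_\ell$, then $R^mP$ is a squared norm for all $m\ge C(k+1)$.
\end{thm}

D'Angelo and Varolin \cite{dv} showed that $\sP_\ell=\sP_\infty$ on a fixed line bundle once $\ell$ is large. In Theorem \ref{main} one $\ell$ serves for all the bundles $E^k\otimes F$. For polynomials of bidegree $(d,d)$ on $\p_n$, the constants depend only on $n$ and $d$. We do not compute them. Example \ref{dv-ex} shows that $\ell=2$ is not enough in general.

\begin{rmk}
On $\p_n$, the form $\|z\|^{2m}P$ is the restriction of $P\otimes I$ to symmetric tensors of order $m+d$. So if a $d$-body Hamiltonian for bosons is non-negative on superpositions of $\ell$ product states of $k+d$ particles, it is non-negative on all states of $C(k+1)+d$ particles. The quantum de Finetti theorem \cite{ckmr} gives a statement of this kind with $\ell=1$, but only up to an additive error.
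\end{rmk}

The same method extends the theorem of Quillen and Catlin--D'Angelo to its exact range of validity.

\begin{thm}\label{criterion}
For $P=\|f\|^2-\|g\|^2$, written in a distinguished basis, the following are equivalent.
\begin{enumerate}
\item There is a positive squared norm $R$ such that $RP$ is a squared norm.
\item For every SGCS function $R$, and all large $m$, $R^mP$ is a squared norm.
\item Near each point of $X$ one has $g=Af$ for a holomorphic matrix $A$ with operator norm $\|A\|\le1$.
\end{enumerate}
\end{thm}

In (3) the inequality is automatically strict. Varolin's condition asks for a uniformly strict contraction $A$ with $g=Af$, of no particular regularity. Thus the denominator can be chosen without zeros exactly when $A$ can be chosen locally holomorphic.

The size of the balls on which $A$ exists governs the exponent. Suppose $R=\|h\|^2$ is positive, so that $h$ defines a map $X\to\p_n$. We do not assume that it is an embedding or even finite, and every non-zero squared norm reduces to this case (Section \ref{background}). We say that $g=Af$ {\it over} $U\subset\p_n$ if $A$ is holomorphic on $U$ and $g=(A\circ h)f$ on $h^{-1}(U)$.

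\begin{thm}\label{radius}
Let $R$ be a positive squared norm and let $P=\|f\|^2-\|g\|^2$ in a distinguished basis.
\begin{enumerate}
\item[(a)] Let $\delta,\ve\in(0,1]$. If over each Fubini--Study ball of radius $\delta$ one has $g=Af$ with $\|A\|\le1-\ve$, then
\[
m(P)\le C\delta^{-2}\log(2/\ve),
\]
where $C$ depends only on $X$, $F$ and $R$.
\item[(b)] If $m\ge\max(m(P),1)$, then the hypothesis of {\rm(a)} holds with $\delta=1/(2\sqrt m)$ and some $\ve>0$.
\end{enumerate}
\end{thm}

The logarithm in (a) is of the right order (Example \ref{log-ex}).

We now describe the proof. As in \cite{cd2,v}, we test the kernel $R^mP$ against a holomorphic section. Since $P$ may vanish, we cannot use an $L^2$ norm with weight $1/P$. Nor can we blow up the zeros of $P$, because Example \ref{dv-ex} would then be lost. Instead we measure sections by functionals supported at boundedly many points. Section \ref{division} shows that these functionals control division on balls of radius $m^{-1/2}$. Section \ref{fock} passes to much larger balls with no loss in the constant. On those balls $R^mP$ is close to a squared norm, and a partition of unity finishes the argument.

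The idea of a finiteness principle comes from the theory of Whitney's extension problem \cite{f}. Sections \ref{division} and \ref{fock} follow the pattern of the Ehrenpreis--Palamodov theorem and of H\"ormander's cohomology with bounds \cite[Ch.~7]{ho}, where constants depend on the module and polynomial factors are lost. Estimates without loss are closely related to the Arveson--Douglas conjecture, recently proved by Bruce and Dor-On \cite{bd} and by Ding, Fang and Tang \cite{dft1}; see also \cite{dft2}. We need constants that are uniform in the module, and we do not use those papers.

\tableofcontents

\section{Notation and background}\label{background}

\noi{\bf Reduction to a positive denominator.}
By Hironaka's theorem \cite{hi} there is a birational morphism $\pi:\tilde X\to X$ from a projective manifold such that $\pi^*R=|s_0|^2\tilde R$, where $s_0$ is a holomorphic section and $\tilde R$ is a positive squared norm. Membership in $\sP_\ell$, $\ell\le\infty$, can be tested on a dense set of points. Hence $R^kP\in\sP_\ell$ if and only if $\tilde R^k\pi^*P\in\sP_\ell$.

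We therefore assume that $h:X\to\p_n$ is a morphism with $n\ge1$, that $E=h^*\h$ for the hyperplane bundle $\h$, and that $R=h^*\|z\|^2$. We omit $h^*$ from the notation. We also assume $P\ne0$ and put $r=\dim H^0(X,F)$. Unless we say otherwise, $C$ denotes constants depending only on $X$, $F$ and $R$.

\medskip

\noi{\bf Finite functionals.}
An {\it $\ell$-point functional} on a line bundle $G\to X$ has the form $\mu(q)=\sum_i\ip{q}{v_i}$, with at most $\ell$ vectors $v_i\in G^*$. It lies {\it over} $U\subset\p_n$ if their base points lie in $h^{-1}(U)$. It acts entrywise on vectors of sections. If $\phi$ is a section of a line bundle $G'$ defined at the base points, $\phi\mu$ is the functional $q\mapsto\mu(\phi q)$ on $G\otimes(G')^*$. For $Q=\|f\|^2-\|g\|^2$ we write
\[
Q(\mu,\mu')=\ip{\mu(f)}{\mu'(f)}-\ip{\mu(g)}{\mu'(g)}.
\]
This defines a non-degenerate Hermitian form on $V_Q^*$. We have $Q\in\sP_\ell$ exactly when $Q(\mu,\mu)\ge0$ for all $\ell$-point functionals.

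\medskip

\noi{\bf Balls in projective space.}
The Fubini--Study distance is given on unit vectors by $\cos d(z,z')=|\ip z{z'}|$. The {\it chart at} $y$ has coordinate $w=z^\perp/\ip zy\in y^\perp\cong\C^n$, where $z^\perp$ is the projection of $z$ to $y^\perp$. Thus $|w|=\tan d(y,z)$. In this chart we trivialize $\h^j$ by $\ip zy^j$, whose pointwise norm is $(1+|w|^2)^{-j/2}$, and then $R=1+\ip w{w'}$. For a section $a$ of $\h^j$ or $(\h^j)^{\oplus r}$, $|a|$ is its pointwise norm.

When an integer $m\ge1$ is given, we put $d_m=\sqrt m\,d$. We write $B(y,t)$ for the $d_m$-balls, and $B_y=B(y,1)$. Euclidean balls are denoted $\B(x,t)$.

\begin{lem}\label{expansion}
For $0\le j\le m$ there is an expansion on $B_y\times B_{y'}$
\[
\ip z{z'}^j=\sum_\nu c_\nu\phi_\nu(z)\overline{\psi_\nu(z')},\qquad \sum|c_\nu|\le Ce^{-j\,d(y,y')^2/4},
\]
where $\phi_\nu,\psi_\nu$ are holomorphic sections of $\h^j$ with $|\phi_\nu|,|\psi_\nu|\le1$.
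\end{lem}

\begin{proof}
Use the charts at $y$ and $y'$. On the polydiscs of radius $3m^{-1/2}$ the trivializing sections have norm at least $1/C$, and $d(z,z')^2\ge\frac12d(y,y')^2-C/m$. Since $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$, our function is bounded there by $Ce^{-jd(y,y')^2/4}$. The balls lie in the polydiscs of radius $2m^{-1/2}$, so the Taylor series and Cauchy's estimates give the expansion.
\end{proof}

\noi{\bf Frames and relations.}
A {\it frame} is any $s\in H^0(X,F)^r$; shorter tuples are padded with zeros. We write $a\cdot s=\sum a_is_i$. The sheaf of {\it relations}
\[
\cn_s=\ker(\co_{\p_n}^r\to h_*F),\qquad a\mapsto a\cdot s,
\]
is coherent and algebraic.

We use Hermann's theorem \cite{he}: the solutions of a homogeneous linear system over a polynomial ring are generated in degrees bounded in terms of the number of variables, the size of the system and the degrees of its coefficients. Fix a presentation of the graded module $\C[z]\cdot H^0(X,F)$. The relations of $s$ are then the projections of the solutions of a system of fixed size and degree. Hence {\it there is $D$, independent of $s$, such that in every chart $\cn_s$ is generated by polynomials of degree at most $D$.}

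\medskip

\noi{\bf The $\dbar$ equation.}
We need the following form of H\"ormander's theorem \cite[Ch.~VIII]{de}. Let $W$ be a Hermitian holomorphic vector bundle on a pseudoconvex domain in $\C^n$, with curvature at least $\frac12$ in the sense of Nakano. Then every smooth $\dbar$-closed $W$-valued $(0,q)$-form $v\in L^2$, $q\ge1$, equals $\dbar b$ for a smooth $b$ with $\|b\|^2\le2\|v\|^2$.

\section{Division with uniform bounds}\label{division}

\noi{\bf Polynomial modules.}
For a submodule $N\subset\C[w_1,\dots,w_n]^r$, let $\cn\subset\co^r$ be the analytic sheaf it generates. Let $\B$ be the unit ball and $\fm_y$ the maximal ideal of $\co_y$.

\begin{lem}\label{uniform}
Given $n,r,D$, there are integers $j,D'\ge1$ and constants $C$ and $\rho\in(0,1)$ such that the following holds for every $N$ generated in degrees at most $D$ and every $u\in\co(\B)^r$.
\begin{enumerate}
\item[(a)] If $u\in\cn(\B)$ and $|u|\le1$, then on $\rho\B$ it is a finite sum $\sum a_ig_i$, where $g_i\in N$, $\deg g_i\le D'$, $\sup_\B|g_i|\le1$, and the $a_i$ are holomorphic with $\sum\sup|a_i|\le C$.
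\item[(b)] Suppose that for each set $Z\subset\B$ of at most $j$ points there is $a_Z\in\co(\B)^r$ with $|a_Z|\le1$ and $u-a_Z\in\cn_y+\fm_y^j\co_y^r$ for all $y\in Z$. Then there is $a\in\co(\rho\B)^r$ with $|a|\le C$ and $u-a\in\cn(\rho\B)$.
\end{enumerate}
\end{lem}

Since only degrees are restricted, the lemma holds with the same constants on any ball and for any Hermitian norm on $\C^r$.

\begin{proof}
We use induction on $n$, for all $r$ and $D$. The cases $n=0$ and $N=0$ are immediate. In this proof all bounds depend only on $n,r,D$.

\smallskip

\noi(i) Let $p$ be the rank of $N$. Form a matrix from $p$ generators that are independent over $\C(w)$. Permute the coordinates of $\C^r$ so that, among the $p\times p$ minors, the top one has the largest supremum on $\B$. Multiplying by the adjugate of the top block and by a constant, we get a matrix
\[
G=\begin{pmatrix}bI_p\\ c\end{pmatrix},\qquad\sup_\B|b|=1,
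\]
with columns in $N$. Its entries have degree at most $rD$, and by Cramer's rule they are bounded by $1$ on $\B$.

Write $v=(v^1,v^2)$ according to these blocks, and let $\sigma v=bv^2-cv^1$. Then $\sigma G=0$, so $\sigma$ annihilates $N$, which has rank $p$. It follows that $v\mapsto v^1$ maps $N$ and $\cn$ isomorphically onto their images $N^1$ and $\cn^1$. Note that $N^1\supset b\,\C[w]^p$.

\smallskip

\noi(ii) Let $e=\deg b$. Choose unitary coordinates $(w',w_n)$ so that $w_n^e$ occurs in $b$ and $\sup_{|w_n|<1}|b(0,w_n)|\ge\frac12$. Some circle $|w_n|=t$ with $\frac14\le t\le\frac12$ is at distance at least $1/C$ from all the roots of $b(0,\cdot)$. Therefore $|b|\ge1/C$ on $\B'\times\{|w_n|=t\}$, where $\B'\subset\C^{n-1}$ is a ball about $0$ of fixed small radius. Put $\Delta=\B'\times\{|w_n|<t\}$. By the maximum principle in $w_n$,
\begin{equation}\label{maxp}
\sup_\Delta|v|\le C\sup_\Delta|bv|
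\end{equation}
for holomorphic $v$, and the same holds with $\B'$ replaced by a smaller ball.

For $v\in\co(\B)^p$ define
\[
Tv(w)=\frac1{2\pi i}\int_{|\zeta|=t}\frac{v(w',\zeta)}{b(w',\zeta)}\,\frac{b(w',\zeta)-b(w',w_n)}{\zeta-w_n}\,d\zeta .
\]
This is a polynomial of degree less than $e$ in $w_n$. We regard it as an element of $\co(\B')^{ep}$, bounded by $C\sup|v|$. By Cauchy's formula, $Tv\equiv v$ modulo $b$ where $|w_n|<t$, and $Tv\equiv0$ modulo $b$ where $|w_n|>t$.

Let $N'\subset\C[w']^{ep}$ consist of the elements of $N^1$ of degree less than $e$ in $w_n$. It is generated by the remainders modulo $b$ of $w_n^ig^1$, where $i<e$ and $g$ runs over the generators of $N$. Division by $b$ does not raise total degrees, so the induction hypothesis applies to $N'$. For $y'\in\B'$, Weierstrass division gives an isomorphism of $\co_{y'}$-modules
\begin{equation}\label{push}
\co_{y'}^{ep}/\cn'_{y'}\cong\bigoplus_y\co_y^p/\cn^1_y,
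\end{equation}
the sum being over the zeros $y$ of $b$ above $y'$. It takes $Tv$ to $v$ at the zeros in $\Delta$ and to $0$ at the others.

\smallskip

\noi(iii) We prove (a). By \eqref{push}, $Tu^1\in\cn'(\B')$. By induction $Tu^1=\sum a_i(w')g_i^1$ on a smaller ball, with $\sum\sup|a_i|$ bounded and with $g^1_i\in N'$ of bounded degree and size. Let $g_i\in N$ project to $g_i^1$. Since $bg_i^2=cg_i^1$, the polynomial $g_i$ has bounded degree, and bounded size by \eqref{maxp}. Also $u^1=Tu^1+bq$ on $\Delta$, with $q$ bounded by \eqref{maxp}. Now $u=\sum a_ig_i+Gq$, because both sides are sections of $\cn$ with the same projection.

\smallskip

\noi(iv) We prove (b). Let $j'$ be the integer that the induction hypothesis gives for $N'$, and take $j\ge\max(1,ej')$. Given at most $j'$ points $y'\in\B'$, let $Z$ be the set of zeros of $b$ in $\Delta$ above them. At such a zero $\fm_y^e\subset(\fm_{y'},b)$, so $\fm_y^j\subset(\fm_{y'}^{j'},b)$. By \eqref{push},
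\[
Tu^1-Ta_Z^1\in\cn'_{y'}+\fm_{y'}^{j'}\co_{y'}^{ep}
\]
at each of the given points. By induction there is a bounded $a^1$ on a smaller ball $\B''$ with $Tu^1-a^1\in\cn'(\B'')$. Regard $a^1$ as a polynomial in $w_n$. On $\B''\times\{|w_n|<t\}$, the section $u^1-a^1$ of $\cn^1$ is the projection of a section $v$ of $\cn$. Put $a=u-v=(a^1,a^2)$. Then $ba^2=\sigma u+ca^1$. The hypothesis for single points shows that $\sigma u$ is bounded, so $a^2$ is bounded by \eqref{maxp}.
\end{proof}

\noi{\bf From jets to points.}
The next lemma is a uniform Chevalley estimate, in the sense of \cite{bm}.

\begin{lem}\label{chevalley}
For each $j$ there is $j'\ge j$ with the following property. For every frame $s$ and every $y\in\p_n$ there is a set $Z\subset h^{-1}(y)$ of at most $j'$ points such that, if $a\in\co_y^r$ and $a\cdot s$ vanishes to order $j'$ on $Z$, then $a\in\cn_{s,y}+\fm_y^j\co_y^r$.
\end{lem}

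\begin{proof}
First fix $s$ and $y$, and let $\ci=\co^r/\cn_s\subset h_*F$. Completion is exact, so by the theorem on formal functions the maps
\[
\hat\ci_y\to(h_*F)^{\wedge}_y\to\prod_{x\in h^{-1}(y)}\hat F_x
\]
are injective. For finite $Z\subset h^{-1}(y)$ and $t\ge1$, consider the submodule of elements of $\hat\ci_y$ vanishing to order $t$ on $Z$. These closed submodules form a directed family with zero intersection. Their images in each finite-dimensional space $\hat\ci_y/\fm_y^i\hat\ci_y$ stabilize, and the stable images map onto one another. Their inverse limit lies in the intersection, so they all vanish. Thus one of the submodules lies in $\fm_y^j\hat\ci_y$, and some $j'$ works for $(s,y)$.

Let $\Sigma_{j'}$ be the set of $(s,y)$ for which $j'$ works. In an affine chart, this condition quantifies only over $j'$ points of $X$, polynomials $a$ of degree less than $j'$, and polynomial relations of degree less than $D+j$. So $\Sigma_{j'}$ is constructible. These sets increase and cover the variety $H^0(X,F)^r\times\p_n$. An irreducible complex variety is not a countable union of proper subvarieties, so by Noetherian induction one of them is the whole variety.
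\end{proof}

For a frame $s$ and a finite functional $\mu$ on $E^m\otimes F$ over $B_y$, define
\[
\|\mu\|_{y,s}=\sup\{|\mu(a\cdot s)|\ ;\ a\in H^0(B_y,\h^m)^r,\ |a|\le1\}.
\]
With $\phi$ ranging over the sections of $\h^m$ on $B_y$ with $|\phi|\le1$, we have
\begin{equation}\label{scalar}
\sup_\phi|\mu(\phi s)|\le\|\mu\|_{y,s}\le r\sup_\phi|\mu(\phi s)|.
\end{equation}

\begin{prop}\label{local}
There are $\ell_0$, $C$ and $\rho\in(0,1)$, independent of $m$, $y$ and $s$, with the following property. Let $q=u\cdot s$ with $u\in H^0(B_y,\h^m)^r$, and suppose $|\mu(q)|\le t\|\mu\|_{y,s}$ for all $\ell_0$-point functionals over $B_y$. Then $q=a\cdot s$ over $B(y,\rho)$ for a holomorphic $a$ with $|a|\le Ct$.
\end{prop}

\begin{proof}
We may assume $t=1$. Take $j$ from Lemma \ref{uniform} and $j'$ from Lemma \ref{chevalley}, and let $\ell_0=j\,(j')^{1+\dim X}$. The restrictions of the sections $a\cdot s$ with $|a|\le1$ to a set of $\ell_0$ points over $B_y$ form a convex balanced set, which is compact by Montel's theorem. By the Hahn--Banach theorem it contains the restriction of $q$.

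Given $j$ points of $B_y$, Lemma \ref{chevalley} provides at most $jj'$ points of $X$. In local coordinates at each of them take a product grid with $j'$ points on each side, and choose $a$ with $|a|\le1$ and $a\cdot s=q$ on all the grids. Let the grids shrink, and pass to a normal limit $a$. Divided differences converge to Taylor coefficients, so $(u-a)\cdot s$ vanishes to order $j'$ at the chosen points. Hence $u-a\in\cn_s+\fm^j\co^r$ at the given points of $B_y$. In the chart at $y$, the trivializing section of $\h^m$ has norm between $\frac12$ and $1$ on $B_y$. We conclude by Lemma \ref{uniform}(b).
\end{proof}

\section{Lifting in the Fock space}\label{fock}

We now patch local solutions of a division problem. It is essential that the constant below does not depend on the radius $L$.

\begin{prop}\label{lifting}
Given $n,r,D$ and $t_0\in(0,1]$, there are $\tau,C>0$ with the following property. Let $N\subset\C[w]^r$ be generated in degrees at most $D$. Let $L\ge1$, $u\in\co(\B(0,L+2))^r$ and $\Gamma=\tau\Z^{2n}\cap\B(0,L+1)$. Suppose that for each $x\in\Gamma$ there is a holomorphic $a_x$ on $\B(x,t_0)$ with
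\[
u-a_x\in\cn,\qquad|a_x|e^{-|w|^2/2}\le M_x .
\]
Then there is a holomorphic $a$ on $\B(0,L)$ with
\[
u-a\in\cn,\qquad\int_{\B(0,L)}|a|^2e^{-|w|^2}\le C\sum_{x\in\Gamma}M_x^2 .
\]
\end{prop}

\begin{proof}
(i) {\it A complex of Hermitian bundles.} Put $W_0=\C^r$ and $N_0=N$. Given $N_q\subset\C[w]\otimes W_q$, let $W_{q+1}$ be the vector space of its elements of degree at most $D'$. Here $D'$ is the integer that Lemma \ref{uniform} gives for $N_q$, enlarged so that these elements generate $N_q$. Define
\[
\Psi:\co\otimes W_{q+1}\to\co\otimes W_q,\qquad\Psi(a\otimes g)=ag,
\]
and let $N_{q+1}$ be the module of polynomials in its kernel. Then $\Psi$ has image $\cn_q$, and it has kernel $\cn_{q+1}$ because $\co$ is flat over $\C[w]$. In particular $\Psi^2=0$. By Hermann's theorem all dimensions and degrees, for $q\le n$, are bounded in terms of $n,r,D$.

An element of $W_q$ is a polynomial map $(\C^n)^q\to\C^r$. With $\lambda=2n^2$, put
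\[
J(x)g=\big(\lambda^{|\alpha|}\partial^\alpha g(x,\dots,x)\big)_\alpha,\qquad|g|_x=|J(x)g| .
\]
Then $J$ embeds the trivial bundle with fiber $W_q$ holomorphically in a flat Hermitian bundle, and $|\partial_{x_i}J(x)g|\le(q/\lambda)|g|_x$. This has two consequences. First, $|\cdot|_x$ and $|\cdot|_{x'}$ are uniformly equivalent for $|x-x'|\le1$. Second, by the formula for the curvature of a subbundle, the Nakano curvature of $|\cdot|_x$ is at least $-nq^2/\lambda^2\ge-\frac14$. So the metric
\[
[g]_w:=|g|_we^{-|w|^2/2}
\]
has Nakano curvature at least $\frac34$. The maps $\Psi$ have norm at most $1$ in these metrics.

Let $v$ be a section of $\cn_q$ on $\B(x,t)$, $t\le1$. Multiplication by $e^{-\ip wx+|x|^2/2}$ removes the weight on this ball up to a bounded factor. Apply Lemma \ref{uniform}(a) with the norm $|\cdot|_x$ on $W_q$. By Cauchy's estimates the resulting $g_i\in W_{q+1}$ satisfy $|g_i|_x\le C_t$. We obtain a holomorphic $v':\B(x,\rho t)\to W_{q+1}$ with
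\begin{equation}\label{solve}
\Psi v'=v,\qquad\sup[v']\le C_t\sup[v].
\end{equation}
We take the same $\rho$ for all $q<n$.

\smallskip

\noi(ii) {\it Smooth solutions.} Let $t_{q+1}=\rho t_q/2$. Choose $\tau$ so small that there is a partition of unity $\chi_x$, $x\in\tau\Z^{2n}$, by translates of one smooth function, with $\chi_x$ supported in $\B(x,t_n/4)$. We consider tuples $(x_0,\dots,x_q)$ of points of $\Gamma$ at mutual distances less than $t_n/2$, and construct holomorphic maps
\[
c^q_{x_0\dots x_q}:\B(x_0,t_q)\to W_q,\qquad[c^q_{x_0\dots x_q}]\le C\max_iM_{x_i}.
\]
Start with $c^0_x=a_x$. The \v Cech coboundary $(\check\delta c^q)_{x_0\dots x_{q+1}}$ is defined on $\B(x_0,t_q/2)$. It is a section of $\cn_q$: this is the hypothesis if $q=0$, and follows from $\Psi\check\delta c^q=\check\delta\check\delta c^{q-1}=0$ if $q>0$. So \eqref{solve} gives $c^{q+1}$ with $\Psi c^{q+1}=\check\delta c^q$. On $\B(0,L)$ set
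\[
v_q=\sum\chi_{x_0}\,\dbar\chi_{x_1}\wedge\dots\wedge\dbar\chi_{x_q}\ c^q_{x_0\dots x_q},\qquad0\le q\le n.
\]
Since $\sum\chi_x=1$ and $\sum\dbar\chi_x=0$, we have $\dbar v_q=\Psi v_{q+1}$ for $q<n$. Moreover $\int[v_q]^2\le C\sum M_x^2$.

\smallskip

\noi(iii) {\it Correction.} Put $b_{n+1}=0$. For $q=n,\dots,1$, use H\"ormander's theorem to solve
\[
\dbar b_q=v_q-\Psi b_{q+1},\qquad\int[b_q]^2\le C\sum M_x^2,
\]
with $b_q$ smooth and $W_q$-valued. The right-hand side is closed at each step, by the preceding step and $\Psi^2=0$. For the same reason $a=v_0-\Psi b_1$ is holomorphic, and it satisfies the required estimate. Locally $u-a$ is a combination of generators of $\cn$ with smooth coefficients. Taking the holomorphic part of the Taylor series, we see that it lies in the completion of each stalk of $\cn$. By Krull's theorem it lies in $\cn$.
\end{proof}

\section{From local to global positivity}\label{gluing-section}

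Fix $\ell_0$ and $\rho$ as in Proposition \ref{local}. Let $\sa_y$ be the set of $\ell_0$-point functionals on $E^m\otimes F$ over $B_y$. A {\it gauge} is a function $\|\cdot\|_y:\sa_y\to[0,\infty)$ with $\|c\mu\|_y=|c|\,\|\mu\|_y$. A frame $s$ {\it generates $V_P$ over $U$} if every element of $V_P$ equals $u\cdot s$ over $U$ for some $u\in\co(U)^r$. In the next statement $\mu\in\sa_y$ and $\mu'\in\sa_{y'}$ are arbitrary.

\begin{prop}\label{gluing}
For each $C_0\ge1$ there are $L,\eta,m_0>0$, independent of $P$, with the following property. Let $m\ge m_0$, and suppose that gauges $\|\cdot\|_y$, $y\in\p_n$, satisfy these two conditions.
\begin{enumerate}
\item[(G1)] For all $y,y'$,
\[
|R^mP(\mu,\mu')|\le C_0e^{-d_m(y,y')}\|\mu\|_y\|\mu'\|_{y'} .
\]
\item[(G2)] For each $x\in\p_n$ there is a frame $s$ that generates $V_P$ over $B(x,10L)$ and satisfies, for $y,y'\in B(x,10L)$,
\begin{gather*}
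C_0^{-1}\|\mu\|_y\le\|\mu\|_{y,s}\le C_0\|\mu\|_y,\\
|R^m(P-\|s\|^2)(\mu,\mu')|\le\eta\|\mu\|_y\|\mu'\|_{y'} .
\end{gather*}
\end{enumerate}
Then $R^mP$ is a squared norm.
\end{prop}

\begin{proof}
We take $L\ge10$. Here $C$ may depend on $C_0$ but not on $L$, while $C_L$ may depend on both.

\smallskip

\noi(i) {\it An extremal decomposition.} Let $H\subset H^0(X,E^m\otimes F)$ be spanned by the products of elements of $V_P$ with forms of degree $m$ on $\p_n$. We must show that the Hermitian form $R^mP$ is non-negative on $H^*$. For $q\in H$ put
\[
\|q\|_y=\sup\{|\mu(q)|\ ;\ \mu\in\sa_y,\ \|\mu\|_y\le1\}.
\]
This seminorm is finite by (G2). Let $Y\subset\p_n$ be a maximal $\rho/2$-separated set for $d_m$. A $d_m$-ball of radius $t$ contains at most $C(1+t)^{2n}$ of its points. Give $H$ the norm $(\sum_{y\in Y}\|q\|_y^2)^{1/2}$.

Let $\mu\in H^*$ have dual norm $1$. Choose $q\in H$ of norm $1$ with $\mu(q)=1$. By the Hahn--Banach theorem $\mu=\sum_{y\in Y}\mu_y$, where $|\mu_y(\cdot)|\le t_y\|\cdot\|_y$ and $\sum t_y^2\le1$. Evaluating at $q$ and using the equality case of the Cauchy--Schwarz inequality, we find
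\[
\|q\|_y=t_y,\qquad\mu_y(q)=t_y^2,\qquad\sum t_y^2=1 .
\]
By the bipolar theorem, $\mu_y$ is a limit in $H^*$ of convex combinations of elements of $\sa_y$ of gauge at most $t_y$. By continuity it is enough to prove $R^mP(\mu,\mu)\ge0$ when $\mu=\sum\mu_y$, each $\mu_y$ is such a combination, and $\operatorname{Re}\mu_y(q)\ge t_y^2/2$. The upper bounds in (G1) and (G2) then hold for the $\mu_y$, with $t_y$ in place of the gauge.

\smallskip

\noi(ii) {\it Localization.} Let $x$ run over a maximal $L/2$-separated set for $d_m$. The balls $B(x,10L)$ have bounded overlap. Choose smooth $\chi_x\ge0$ supported in $B(x,L)$, with $\sum\chi_x^2=1$ and Lipschitz constant at most $C/L$. Put
\[
\mu^x=\sum_y\chi_x(y)\mu_y,\qquad T_x^2=\sum_{y\in Y\cap B(x,10L)}t_y^2,
\]
so that $\sum T_x^2\le C$. As in the IMS localization formula,
\[
1-\sum_x\chi_x(y)\chi_x(y')=\frac12\sum_x(\chi_x(y)-\chi_x(y'))^2\le CL^{-2}d_m(y,y')^2 .
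\]
Hence (G1) and Schur's test give
\begin{equation}\label{ims}
R^mP(\mu,\mu)\ge\sum_xR^mP(\mu^x,\mu^x)-CL^{-2}.
\end{equation}

\smallskip

\noi(iii) {\it The local model.} Fix $x$, and let $s$ be the frame in (G2). Use the chart at $x$, with the coordinate multiplied by $\sqrt m$. If $m_0$ is large in terms of $L$, then on $B(x,11L)$ the distance $d_m$ agrees with the Euclidean distance up to a factor $1.1$. The norm of the trivializing section of $\h^m$ agrees there with $e^{-|w|^2/2}$ up to a factor $2$. Also
\[
R^m=\Big(1+\frac{\ip w{w'}}m\Big)^m=\sum_\alpha\frac{c_\alpha}{\alpha!}w^\alpha\overline{w'}^\alpha,\qquad1-\frac{|\alpha|^2}m\le c_\alpha\le1,
\]
and $|\mu^x(w^\alpha s)|\le C_L(2L)^{|\alpha|}T_x$. Together with (G2), this yields
\begin{equation}\label{model}
R^mP(\mu^x,\mu^x)\ge\Lambda_x^2-C_L(\eta+m^{-1})T_x^2,\qquad\Lambda_x^2:=\sum_\alpha\frac{|\mu^x(w^\alpha s)|^2}{\alpha!}.
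\end{equation}
Observe that $\Lambda_x$ is the norm of the functional $a\mapsto\mu^x(a\cdot s)$ on the Fock space of entire maps $a:\C^n\to\C^r$, where $\|a\|^2=\pi^{-n}\int|a|^2e^{-|w|^2}$.

\smallskip

\noi(iv) {\it A test vector.} For $y\in Y\cap B(x,5L)$ and $\nu\in\sa_y$ we have $|\nu(q)|\le C_0t_y\|\nu\|_{y,s}$. By Proposition \ref{local}, $q=a_y\cdot s$ over $B(y,\rho)$, where $a_y$ has pointwise norm at most $Ct_y$. Each Euclidean ball of radius $\rho/4$ centered in $\B(0,3L+1)$ lies in one of these balls. So Proposition \ref{lifting}, applied to the relations of $s$, gives a holomorphic $a$ on $\B(0,3L)$ with
\[
q=a\cdot s,\qquad\int_{\B(0,3L)}|a|^2e^{-|w|^2}\le CT_x^2 .
\]
Solve $\dbar v=a\,\dbar\chi_x$ on $\C^n$ with $\|v\|\le CT_x/L$. Then $\tilde a=\chi_xa-v$ is entire, and $\|\tilde a\|\le CT_x$.

If $\chi_x(y)\ne0$, the map $\tilde a-\chi_x(y)a=(\chi_x-\chi_x(y))a-v$ is holomorphic on $\B(y,3)$. Let $e_y$ be the supremum of its pointwise norm on $B_y$. The weighted sub-mean value inequality gives $\sum e_y^2\le CT_x^2/L^2$. Since
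\[
|\mu_y(\tilde a\cdot s)-\chi_x(y)\mu_y(q)|\le C_0t_ye_y,
\]
we conclude that
\[
\operatorname{Re}\mu^x(\tilde a\cdot s)\ge\frac12\sum_y\chi_x(y)^2t_y^2-CT_x^2/L .
\]

\smallskip

\noi(v) {\it Conclusion.} For $0<\theta<1$ we have $\Lambda_x^2\ge2\theta\operatorname{Re}\mu^x(\tilde a\cdot s)-\theta^2\|\tilde a\|^2$. Sum over $x$, and use \eqref{ims}, \eqref{model} and $\sum_{x,y}\chi_x(y)^2t_y^2=1$. The result is
\[
R^mP(\mu,\mu)\ge\theta-C\theta^2-CL^{-1}-C_L(\eta+m^{-1}).
\]
Choose first $\theta$ small, then $L$ large, and finally $\eta$ small and $m_0$ large. The right-hand side is then positive.
\end{proof}

\section{The finiteness principle. Proof of Theorem \ref{main}}

Let $\ell=(r+1)\ell_0$ and suppose $K:=R^kP\in\sP_\ell$. Multiplying by $R$ if necessary, we may assume $k\ge1$. We verify the hypotheses of Proposition \ref{gluing} when $m/k$ exceeds a constant. For $m\ge2k$ and $\mu\in\sa_y$, define
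\[
\|\mu\|_y^2=\sup\{K(\phi\mu,\phi\mu)\ ;\ \phi\in H^0(B_y,\h^{m-k}),\ |\phi|\le1\}.
\]

\medskip

\noi{\bf Decay off the diagonal.}
Since $\ell\ge2\ell_0$, the form $K$ satisfies the Cauchy--Schwarz inequality on any pair of $\ell_0$-point functionals. Expanding $R^{m-k}$ by Lemma \ref{expansion}, we get
\[
|R^mP(\mu,\mu')|\le\sum_\nu|c_\nu|\,|K(\phi_\nu\mu,\psi_\nu\mu')|\le Ce^{-d_m(y,y')^2/8}\|\mu\|_y\|\mu'\|_{y'} .
\]
This implies (G1).

\medskip

\noi{\bf Construction of the frame.}
Fix $x$ and $L$. If no ball $B_y$ with $y\in B(x,10L)$ meets $h(X)$, any basis of $V_P$ satisfies (G2). So assume that one does. In the chart at $x$, all these balls lie in $\{|w|<\varrho\}$, where $\varrho=\tan((10L+1)m^{-1/2})$. Put $\gamma=k\varrho^2$. For given $L$, we can make $\gamma$ as small as we wish by taking $m/k$ large. The constants below do not depend on $L$.

Let $\ck$ be the set of functionals $\xi=\phi\mu$ on $F$, where $y\in B(x,10L)$, $\mu\in\sa_y$ has gauge at most $1$, and $\phi\in H^0(B_y,\h^m)$ satisfies $|\phi|\le1$. Through the trivialization of $\h^k$, the form $K=(1+\ip w{w'})^kP$ also acts on these functionals. For small $\gamma$ the trivializing section has norm between $\frac12$ and $1$. Therefore
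\begin{equation}\label{gauge}
\|\mu\|_y^2\le\sup_\phi K(\phi\mu,\phi\mu)\le4\|\mu\|_y^2,
\end{equation}
with $\phi$ as in the definition of $\ck$. In particular $|K|\le4$ on $\ck\times\ck$.

The set $\ck$ is stable under multiplication by $w_i/\varrho$. Expanding $(1+\ip w{w'})^{-k}$ in monomials, we obtain
\begin{equation}\label{close}
|P(\xi,\xi')-K(\xi,\xi')|\le4\big((1-n\varrho^2)^{-k}-1\big)\le C\gamma,\qquad\xi,\xi'\in\ck .
\end{equation}
The image of $\ck$ spans $V_P^*$, because $\ck$ contains non-zero multiples of the evaluations at all points of an open subset of $X$. This image is bounded, because the non-degenerate form $P$ is bounded on $\ck\times\ck$.

Let $p=\dim V_P$. Choose $\xi_1,\dots,\xi_p\in\ck$ whose determinant in $V_P^*$ has modulus at least half the supremum over all choices. Let $e_1,\dots,e_p$ be the dual basis of $V_P$. Then
\[
P=\sum_{i,j}P(\xi_i,\xi_j)\,e_i\bar e_j,
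\]
and $|\xi(e_i)|\le2$ for all $\xi\in\ck$ by Cramer's rule. Every linear combination of the $\xi_i$ is an $\ell$-point functional, so the matrix $(K(\xi_i,\xi_j))$ is positive semi-definite. Hence there is a basis $s$ of $V_P$ with
\[
\|s\|^2=\sum_{i,j}\big(K(\xi_i,\xi_j)+\gamma\delta_{ij}\big)e_i\bar e_j .
\]
By \eqref{close}, the three forms $P$, $K$ and $\|s\|^2$ differ by at most $C\gamma$ on $\ck\times\ck$.

For small $\gamma$, comparison of $K$ with $\|s\|^2$, together with \eqref{gauge} and \eqref{scalar}, gives
\[
\tfrac12\|\mu\|_y\le\|\mu\|_{y,s}\le3r\|\mu\|_y .
\]
Comparison of $P$ with $\|s\|^2$, together with Lemma \ref{expansion} for $j=m$, gives
\[
|R^m(P-\|s\|^2)(\mu,\mu')|\le C\gamma\|\mu\|_y\|\mu'\|_{y'} .
\]
Thus we may fix $C_0$, obtain $L,\eta,m_0$ from Proposition \ref{gluing}, and then take $m/k$ so large that $m\ge m_0$ and (G2) holds. None of these choices depends on $P$ or $k$. This proves the upper bound in Theorem \ref{main}. The lower bound follows from $\sP_\infty\subset\sP_\ell$. \qed

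\begin{rmk}
The last assertion of Theorem \ref{main} also holds for an SGCS function $R$. Indeed $R^j\in\sP_\infty$ for all $j\ge j_0$ by \cite{cd2}, and we can apply the theorem to $R^{j_0}$.
\end{rmk}

\section{Contractive division. Proofs of Theorems \ref{criterion} and \ref{radius}}

\noi{\bf Contractions are strict.}
Let $(f,g)$ be a distinguished basis. Suppose $g=Af$ with $\|A\|\le1$, either on a connected open subset of $X$ or over a ball that meets $h(X)$. Then $\|A\|<1$ everywhere. Otherwise $\ip{Ac}{c'}=1$ at some point, for unit vectors $c,c'$. By the maximum principle this holds identically, so $A^*c'\equiv c$. Then $\ip g{c'}=\ip fc$ on an open subset of $X$, which contradicts linear independence.

\medskip

\noi{\bf Proof of Theorem \ref{radius}(a).}
We apply Proposition \ref{gluing} with the gauges
\[
\|\mu\|_y^2=\sup\{|P(\phi\mu,\phi\mu)|\ ;\ \phi\in H^0(B_y,\h^m),\ |\phi|\le1\}.
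\]
Below, $\xi=\phi\mu$ and $\xi'=\phi'\mu'$ with $\phi,\phi'$ as in this definition. We assume that $m\delta^2$ is large.

Fix $x$, and let $A$ be the given matrix on the ball of radius $\delta$ about $x$. After unitary changes of $f$ and $g$, the matrix $A(x)$ is diagonal with entries $\sigma_i\in[0,1-\ve]$. Define a new distinguished basis $(s,g')$ by
\[
s_i=\frac{f_i-\sigma_ig_i}{\sqrt{1-\sigma_i^2}},\qquad g_i'=\frac{g_i-\sigma_if_i}{\sqrt{1-\sigma_i^2}},
\]
leaving unpaired entries unchanged. This transformation and its inverse have norm at most $\sqrt{2/\ve}$. It preserves the indefinite form, so it takes graphs of strict contractions to graphs of strict contractions. Hence $g'=A's$ over the same ball, with $\|A'\|<1$ and $A'(x)=0$. In particular $s$ generates $V_P$ there. By the Schwarz lemma $\|A'\|\le d(x,\cdot)/\delta$.

If $B_y$ and $B_{y'}$ lie within distance $\theta\delta$ of $x$, with $\theta<1$, it follows that $|\xi(g')|\le\theta\|\mu\|_{y,s}$, and so
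\begin{equation}\label{schwarz}
|(P-\|s\|^2)(\xi,\xi')|\le\theta^2\|\mu\|_{y,s}\|\mu'\|_{y',s}.
\end{equation}
For $\theta\le1/(2r)$, this and \eqref{scalar} give $\|\mu\|_y\le\|\mu\|_{y,s}\le2r\|\mu\|_y$. Taking $\theta=(10L+1)/(\delta\sqrt m)$ and using Lemma \ref{expansion}, we obtain (G2) as soon as $m\delta^2$ is large in terms of $L$ and $\eta$.

To prove (G1), first let $d(y,y')\le\delta/(4r)$. Then \eqref{schwarz} with $x=y$ gives $|P(\xi,\xi')|\le C\|\mu\|_y\|\mu'\|_{y'}$. For arbitrary $y$, the bound on the transformation at $x=y$ gives
\[
|\xi(f)|^2+|\xi(g)|^2\le C\ve^{-1}\|\mu\|_y^2 .
\]
Hence $|P(\xi,\xi')|\le C\ve^{-1}\|\mu\|_y\|\mu'\|_{y'}$ for all $y,y'$. Now suppose $m\ge C\delta^{-2}\log(2/\ve)$. Then $\ve^{-1}\le e^{d_m(y,y')^2/8}$ whenever $d(y,y')>\delta/(4r)$. In both cases Lemma \ref{expansion} yields
\[
|R^mP(\mu,\mu')|\le Ce^{-d_m(y,y')^2/8}\|\mu\|_y\|\mu'\|_{y'},
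\]
and (G1) follows. \qed

\medskip

\noi{\bf Proof of Theorem \ref{radius}(b).}
We use the realization argument of Pick interpolation theory \cite{am}. The function $(1-mt)^{-1}(1+t)^{-m}$ has non-negative Taylor coefficients, because its logarithm $\sum_{j\ge1}(m^j+(-1)^jm)t^j/j$ does. In the chart at any point, put $t=\ip w{w'}$ and $\zeta=\sqrt m\,w$, and multiply this function by the squared norm $R^mP$. We see that over $\{|\zeta|<1\}$
\[
\frac{P}{1-\ip\zeta{\zeta'}}=\ip q{q'}
\]
for a section $q$ with values in a Hilbert space; primes denote values at the second point. Equivalently,
\[
\ip f{f'}+\ip{\zeta\otimes q}{\zeta'\otimes q'}=\ip g{g'}+\ip q{q'} .
\]
So a constant contraction $\left(\begin{smallmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{smallmatrix}\right)$ takes $(f,\zeta\otimes q)$ to $(g,q)$. Let $Z_\zeta$ be the operator of tensoring with $\zeta$, which has norm $|\zeta|<1$. Eliminating $q$ gives $g=Af$ with
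\[
A=U_{11}+U_{12}Z_\zeta(I-U_{22}Z_\zeta)^{-1}U_{21}.
\]
For any vector $c$, the contraction takes $(c,Z_\zeta b)$ to $(Ac,b)$, where $b=(I-U_{22}Z_\zeta)^{-1}U_{21}c$. Hence $\|A\|\le1$.

If the ball meets $h(X)$ then $\|A\|<1$, and otherwise we take $A=0$. The ball has radius $\arctan m^{-1/2}>\frac34m^{-1/2}$. Finitely many such balls suffice for every ball of radius $\frac12m^{-1/2}$ to be relatively compact in one of them, uniformly. This gives a common $\ve>0$. \qed

\medskip

\noi{\bf Proof of Theorem \ref{criterion}.}
Theorem \ref{radius}(b) shows that (1) implies (3). To see that (2) implies (1), take $R=\|h\|^2$ for a projective embedding $h$.

Assume (3), and let $R$ be SGCS. By \cite{cd2}, $R^j\in\sP_\infty$ for all $j\ge j_0$. Write $R^{j_0}=\|h\|^2$. The three conditions defining SGCS functions show, respectively, that $h$ is a morphism, is injective and is an immersion. The matrices in (3) are strict contractions, and we extend them to neighborhoods in $\p_n$ by local holomorphic retractions. Away from $h(X)$ we take $A=0$. By compactness the hypothesis of Theorem \ref{radius}(a) holds for some $\delta$ and $\ve$. Thus $R^{j_0m}P\in\sP_\infty$ for some $m$. Multiplying by $R^j$, $j\ge j_0$, proves (2). \qed

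\begin{rmk}
Embed $X$ in $\p_n$. Condition (3) says that at each point some matrix of relations of $(f,g)$, of degree at most $D$, takes a value $(-A_0,I)$ with $\|A_0\|<1$. By the Tarski--Seidenberg theorem, the functions in Theorem \ref{criterion} form a semialgebraic set. In particular $\Psi_\infty$ is semialgebraic in each degree, although it is defined as an infinite increasing union.
\end{rmk}

\noi{\bf An example.}
We finish by showing that the logarithm in Theorem \ref{radius} cannot be improved.

\begin{ex}\label{log-ex}
On $\p_1$ let $R=\|z\|^2$, $u=z_1$ and $v=z_0-z_1$. For small $t>0$ put
\[
P_t=|uv|^2+t^2(|u|^4+|v|^4)+2t\operatorname{Re}(u^2\bar v^2).
\]
A distinguished basis is $f=(uv,\alpha(u^2+v^2))$, $g=\beta(u^2-v^2)$, where $2\alpha^2=t+t^2$ and $2\beta^2=t-t^2$. Let $w=u/v$. Where $|w|<\frac12$ we have $g=Af$ with
\[
A=(2\beta w,-\beta/\alpha),\qquad\|A\|^2\le1-t/2 .
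\]
The region $|w|>2$ is symmetric to this one. Where $\frac14<|w|<4$ we can take $A=(\beta(w-w^{-1}),0)$. So Theorem \ref{radius}(a) applies with $\ve=t/4$ and with $\delta$ independent of $t$.

On the other hand, at the points $(1,0)$ and $(1,1)$ the function $R^mP_t$ has the matrix
\[
\begin{pmatrix}t^2&t\\t&2^mt^2\end{pmatrix}.
\]
Therefore
\[
2\log_2(1/t)\le m_2(P_t)\le m(P_t)\le C\log(1/t).
\]
The ratio of the maximum of $P_t$ to its minimum on the sphere is at least a constant times $t^{-2}$, so the bounds of \cite{ty,dz} are exponentially larger than $m(P_t)$. Here the order of $m(P_t)$ is determined by two points that stay a fixed distance apart.
\end{ex}

\end{document}
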